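# An explicit supersolution for the two-dimensional semilinear wave equation with scale-invariant damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Yin obtained small data global existence for $u_{tt}-\Delta u+\frac\mu t u_t=|u|^p$ in two space dimensions, for $p$ between the shifted Strauss exponent and the conformal exponent. Their proof uses two new families of weighted Strichartz estimates. We give a short proof based on the positivity of the fundamental solution and one elementary supersolution. It covers all $0\le\mu\le2$ and all $p$ above the Strauss exponent at once, and it gives pointwise decay. We also determine exactly which of the smallness conditions in their theorem are sufficient.

## 1. Introduction

Let $B$ be the open unit disc in $\mathbb R^2$ and let $r=|x|$. We consider

$$
u_{tt}-\Delta u+\frac{\mu}{t}u_t=|u|^p\quad(t\ge1),\qquad (u,u_t)|_{t=1}=(u_0,u_1)\in C_c^\infty(B)^2. \tag{1.1}
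$$

A weak solution is a function in $L^p_{\rm loc}([1,\infty)\times\mathbb R^2)$ that satisfies (1.1), including the initial conditions, against test functions. Put

$$
\rho=\frac{\mu+1}{2},\qquad \omega=\frac{|\mu-1|}{2},\qquad a=\rho(p-1).
$$

The shifted Strauss exponent $p_S$ is the positive root of $(\mu+1)p^2-(\mu+3)p-2$. The conformal exponent is $p_{\rm conf}=\frac{\mu+5}{\mu+1}$. Thus

$$
p>p_S\iff a-1>\tfrac1p,\qquad p<p_{\rm conf}\iff a<2. \tag{1.2}
$$

If $\mu\le2$, then $p>p_S$ implies $p>2$.

### Known results

Small solutions can blow up when $1<p\le p_S$; see [IS] and the references in [LWY]. Global existence for $p>p_S$ is due to Glassey [G] for $\mu=0$, and to D'Abbicco, Lucente and Reissig [DLR] for $\mu=2$.

For $\mu\in(0,1)\cup(1,2)$, the range $p_S<p<p_{\rm conf}$ is the main result of Li, Wang and Yin [LWY, Theorems 1.1 and 1.2]. The range $p\ge p_{\rm conf}$ is treated in [HLY]. The paper [LY] treats $\mu>2$ and announces the case $\mu=1$.

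The proof in [LWY] passes to a generalized Tricomi equation. It establishes spacetime-weighted Strichartz estimates by Fourier integral operators and analytic interpolation. When $(\mu-1)p\ge2$, it uses a separate family of angular mixed-norm estimates. We know of no other proof, and the recent account in [LG] refers to the same papers for the two-dimensional case.

### Results

We write $W^{s,1}$ for the Sobolev–Slobodeckij space on $\mathbb R^2$, and $Z$ for any of $\partial_1$, $\partial_2$, $x_1\partial_2-x_2\partial_1$. Constants written $C_u$ may depend on the data. Other constants do not.

**Theorem 1.** *Let $0\le\mu\le2$ and $p>p_S$. Let $s<2$ satisfy*

$$
s\ge\frac32-\frac1p,\qquad s>2-\frac2{p-1}.
$$

*There is $\varepsilon_0>0$ such that, if $\|u_0\|_{W^{s,1}}+\|u_1\|_{W^{s-1,1}}\le\varepsilon_0$, then (1.1) has a continuous global weak solution. It vanishes for $r\ge t$, and for $r<t$ it satisfies*

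$$
|u|+|Zu|\le C_u\,t^{-\rho}(1+t-r)^{-k}\qquad\text{whenever }0<k\le a-1,\quad k<1-\omega. \tag{1.3}
$$

Both main theorems of [LWY] follow quickly from this. The first takes the following form, and the second is deduced in §4.2.

**Theorem 2** (sharp form of [LWY, Theorem 1.1]). *Let $\mu\in(0,1)\cup(1,2)$, $p_S<p<p_{\rm conf}$ and $(\mu-1)p<2$. Let $0<\gamma<\frac{a-1}{p+1}$ and $0<\delta<1-\omega$. Put $\delta_*=\frac12-\frac1p-\omega$.*

*(i) If $\delta\ge\delta_*$ and $\|u_0\|_{W^{1+\omega+\delta,1}}+\|u_1\|_{W^{1-\omega+\delta,1}}$ is small, then (1.1) has a global weak solution with*

$$
\int_1^\infty\!\!\int_{\mathbb R^2}t^{\mu}\big(1+|t^2-r^2|\big)^{\gamma(p+1)}|u|^{p+1}\,dx\,dt<\infty. \tag{1.4}
$$

*(ii) If $\delta<\delta_*$, there are data, arbitrarily small in this norm, for which (1.1) has no global weak solution.*

The range of $(\mu,p)$ is exactly that of [LWY, Theorem 1.1], and the ranges of $\gamma$ and $\delta$ contain theirs. The bound (1.4) is their conclusion written in the variables of (1.1); see §4.1.

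There is one difference: [LWY] asserts (i) for every $0<\delta<1-\omega-\frac1{p+1}-\gamma$. This interval always contains values above $\delta_*$, and $\delta_*\le0$ unless $0.56<\mu<1.28$. However, by (ii) the assertion is false when $\delta<\delta_*$, for example when $\mu=0.9$, $p=3$, $\delta=0.1$. So we prove that theorem in every case in which it is true, and disprove the remaining cases. If $W^{s,1}$ is instead defined by Bessel potentials, the standard embeddings give the same conclusions for $\delta\ne\delta_*$.

### What is new

The main novelty is the proof, which rests on the supersolution in Lemma 4. It uses no Strichartz estimate, oscillatory integral or interpolation, and it needs no case distinction in $\mu$ or $p$. It uses nothing from [LWY]; in particular, we neither need nor reprove their auxiliary results on general Tricomi equations. To our knowledge, the bound (1.3) for $0<\mu<2$ and the sharp threshold $\frac32-\frac1p$ are also new.

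Several ingredients are classical:

- The pointwise weight is that of John [J] and Glassey [G]. Supersolutions for wave equations appear, for example, in [K].
- The linear operator is conformal to a Klein–Gordon operator on de Sitter space, whose fundamental solutions are known [YG, P]. We verify the formula we need directly.
- In Step 3 of §3, the decomposition is a simple version of that in [FJ]. The use of convexity recalls Weissler's argument for the heat equation [W].

## 2. Two lemmas

Let $0\le\omega\le\frac12$. On $t>0$ put

$$
P=\Box+\big(\tfrac14-\omega^2\big)t^{-2},\qquad \Box=\partial_t^2-\Delta .
$$

The case $\omega=\frac12$ is $P=\Box$.

Both lemmas come from one identity. For $\tau\ge0$ let $y=(t^2+\tau^2-r^2)/t$. Then

$$
t^2(y_t^2-|\nabla y|^2)=y^2-4\tau^2,\qquad t^2\Box y-ty_t=3y .
$$

Since $t^{5/2}P(t^{-1/2}w)=t^2\Box w-tw_t+(1-\omega^2)w$, the chain rule gives

$$
P\big[t^{-1/2}f(y)\big]=t^{-5/2}\big[(y^2-4\tau^2)f''+3yf'+(1-\omega^2)f\big]. \tag{2.1}
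$$

Let $F$ be locally integrable and vanish for small $t$. We write $EF$ for the unique distribution solution of $Pw=F$ that vanishes for small $t$. We write $E_0$ for the same operator for $\Box$.

**Lemma 3** (positivity). *If $F\ge0$, then $0\le EF\le E_0F$.*

*Proof.* Fix $\tau>0$. In the cone $t-\tau>r$, define $Q$ and $\sigma>0$ by

$$
Q=(t-\tau)^2-r^2=4t\tau\sinh^2(\sigma/2).
$$

Extend all powers of $Q$ by zero outside this cone. The forward fundamental solution of $\Box$ with pole $(\tau,0)$ is $G_0=\frac1{2\pi}Q^{-1/2}$. We claim that the one for $P$ is

$$
G=G_0\,\frac{\cosh(\omega\sigma)}{\cosh(\sigma/2)}=\frac{1}{2\pi\sqrt{t\tau}}\,\frac{\cosh(\omega\sigma)}{\sinh\sigma}\,\mathbf 1_{t-\tau>r}. \tag{2.2}
$$

The claim proves the lemma, because $0\le G\le G_0$.

Inside the cone we have $y=2\tau\cosh\sigma$. The bracket on the right of (2.1) then equals $(\partial_\sigma^2-\omega^2)(f\sinh\sigma)/\sinh\sigma$. Hence $PG=0$ away from the surface of the cone.

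The quotient $\cosh(\omega\sigma)/\cosh(\sigma/2)$ is an even analytic function of $\sinh(\sigma/2)$, equal to $1$ at $0$. So $G=G_0+Q^{1/2}h$ with $h$ smooth. The gradient of $Q^{1/2}$ is locally integrable, and $\Box Q^{1/2}=2Q^{-1/2}$ in distributions. Therefore $PG-\delta_{(\tau,0)}$ is a locally integrable function. It vanishes off a null set, so it is zero. ∎

By (2.2), $E$ commutes with spatial translations and rotations, and it maps locally bounded functions to continuous ones. The kernel also defines $EF$ for every measurable $F\ge0$.

**Lemma 4** (supersolution). *Let $0<k<1-\omega$. Let $\varphi\ge0$ be bounded, measurable and zero on $(-\infty,0]$, and put $\Phi(\beta)=\int_0^\beta\varphi$. Then, for $r<t$,*

$$
E\big[t^{-3/2-k}\varphi(t-r)\big]\le C_{k,\omega}\,t^{-1/2}(t-r)^{-k}\,\Phi(t-r).
$$

*The left side vanishes for $r\ge t$.*

*Proof.* By monotone convergence we may assume that $\varphi$ vanishes near $0$. Take $\tau=0$, so that $y=(t^2-r^2)/t$ and $t-r\le y\le t$ for $r<t$. For a large constant $M$, put

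$$
H=t^{-1/2}\big(My^{-k}-t^{-k}\big).
$$

By (2.1),

$$
t^{5/2}PH=M\big((1-k)^2-\omega^2\big)y^{-k}-\big((1+k)^2-\omega^2\big)t^{-k}.
$$

This is nonnegative for large $M$, since $1-k>\omega$ and $y\le t$.

Next let $\mathcal T=2(\partial_t+\partial_r)+\frac1r$ and $g=\frac1r-\frac1t\ge0$. We have

$$
2(\partial_t+\partial_r)\log y=\frac{2(t-r)}{t(t+r)}\le g .
$$

So, if $M(1-k)\ge1$,

$$
\mathcal TH\ge M(1-k)\,g\,t^{-1/2}y^{-k}-\Big(g-\frac{2k}{t}\Big)t^{-1/2-k}\ge 2k\,t^{-3/2-k}.
$$

Since $\Box[\Phi(t-r)]=\varphi(t-r)/r$, the product rule gives

$$
P\big[\Phi(t-r)H\big]=\Phi(t-r)\,PH+\varphi(t-r)\,\mathcal TH\ge2k\,t^{-3/2-k}\varphi(t-r).
$$

This holds in distributions, because $H$ is smooth near the support of $\Phi(t-r)$ and $1/r$ is locally integrable.

The function $\Phi(t-r)H$ vanishes for small $t$. Applying $E$ and using Lemma 3, we get

$$
2k\,E\big[t^{-3/2-k}\varphi(t-r)\big]\le\Phi(t-r)H .
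$$

Finally, $H\le Mt^{-1/2}(t-r)^{-k}$. ∎

## 3. Proof of Theorem 1

Put $v=t^{\mu/2}u$ and $\ell=\frac{\mu(p-1)}2$, so that $a=\ell+\frac{p-1}2$. Then (1.1) becomes $Pv=t^{-\ell}|v|^p$, with data $v_0=u_0$ and $v_1=u_1+\frac\mu2u_0$.

From now on $t\ge1$, and sources are extended by zero to $t<1$. Let $S(v_0,v_1)$ be the solution of $Pw=0$ with data $(v_0,v_1)$ at $t=1$. By uniqueness for the linear problem, $u$ is a weak solution exactly when

$$
v=S(v_0,v_1)+E\big[t^{-\ell}|v|^p\big]. \tag{3.1}
$$

We first assume $s>\frac32-\frac1p$, and treat equality at the end. Note that $1<s<2$.

The parameter $\lambda$ below and Step 3 are needed only to reach the weak norm $W^{s,1}\times W^{s-1,1}$. For data small in $C^2$, one can take $\lambda=1$ and $W=\varepsilon K_1$.

### Step 1. The weight

Put $b=2-(p-1)(2-s)>0$. Fix $\kappa\in(\frac1p,\frac12)$ so close to $\frac1p$ that

$$
e:=\kappa-\frac{p-3}2\le\min(\ell,b).
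$$

This is possible because at $\kappa=\frac1p$ we have

$$
\ell-e=a-1-\tfrac1p>0,\qquad b-e=(p-1)\big(s-\tfrac32+\tfrac1p\big)>0 .
$$

For $0<\lambda\le1$, let $t'=2+\frac{t-1}\lambda$, $x'=\frac x\lambda$ and $r'=|x'|$. Define

$$
K_\lambda=\lambda^{s-2}\,t'^{-1/2}(t'-r')^{-\kappa}\,\mathbf 1_{t'-r'\ge1},\qquad
N_\lambda=\lambda^{s-4}\,t'^{-3/2-\kappa}(t'-r')^{-p\kappa}\,\mathbf 1_{t'-r'\ge1}.
$$

Implicit constants below are independent of $\lambda$.

Apply Lemma 4 to $\Box$ in the variables $(t',x')$, with $k=\kappa<\frac12$ and the integrable profile $\varphi(\beta)=\beta^{-p\kappa}\mathbf 1_{\beta\ge1}$. Together with Lemma 3, this gives

$$
EN_\lambda\le E_0N_\lambda\lesssim K_\lambda. \tag{3.2}
$$

Since $1\le t'\le2t/\lambda$, we have $\lambda^bt^{-\ell}\le(\lambda/t)^{\min(\ell,b)}\lesssim t'^{-e}$. This says that $t^{-\ell}K_\lambda^p\lesssim N_\lambda$. Hence

$$
E\big[t^{-\ell}K_\lambda^p\big]\lesssim K_\lambda. \tag{3.3}
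$$

On the support of $K_\lambda$ we have $t\le t'$ and $0\le t-r\le t'-r'$. So

$$
K_\lambda\lesssim\lambda^{s-2}\,t^{-1/2}(1+|t-r|)^{-\kappa}. \tag{3.4}
$$

### Step 2. Data consisting of one bump

For $\zeta\in C_c^\infty(B)$, write $\zeta_\lambda=\lambda^{-2}\zeta(\cdot/\lambda)$. We claim that

$$
|S(\lambda^s\zeta_\lambda,0)|+|S(0,\lambda^{s-1}\zeta_\lambda)|\le C_\zeta K_\lambda. \tag{3.5}
$$

Take $\chi\in C_c^\infty((1,3))$ with $(\chi(2),\chi'(2))=(1,0)$ for the first term, and $(0,1)$ for the second. Then $z=\lambda^{s-2}\chi(t')\zeta(x')$ has the required data, so the solution is $z-E[Pz]$.

For $t\ge1$, the function $z$ is supported in $\{2\le t'\le3,\ r'\le1\}$. There $K_\lambda\approx\lambda^{s-2}$ and $N_\lambda\approx\lambda^{s-4}$. Thus $|z|\le C_\zeta K_\lambda$ and $|Pz|\le C_\zeta N_\lambda$, and (3.5) follows from (3.2).

### Step 3. Superposition

Fix $\eta\in C_c^\infty(\frac12B)$ with $\int\eta=1$ and with vanishing moments of orders $1$ and $2$. Let $\lambda$ run over $1,\frac12,\frac14,\dots$. Put

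$$
D_1g=\eta*g,\qquad D_\lambda g=(\eta_\lambda-\eta_{2\lambda})*g\quad(\lambda<1),\qquad \zeta=\eta+\eta_2 .
$$

For $g\in C_c^\infty$, telescoping $\eta_\lambda*\eta_\lambda*g$ gives

$$
g=\eta*D_1g+\sum_{\lambda<1}\zeta_\lambda*D_\lambda g, \tag{3.6}
$$

with convergence in $C_c^\infty$. Taylor's formula gives $\|D_\lambda g\|_1\le C_g\lambda^3$. We also have the standard bound

$$
\sum_\lambda\lambda^{-\alpha}\|D_\lambda g\|_1\lesssim\|g\|_{W^{\alpha,1}},\qquad\alpha\in(0,1)\cup(1,2). \tag{3.7}
$$

To see this for $\alpha<1$, note that for $\lambda<1$,

$$
\|D_\lambda g\|_1\lesssim\lambda^{-2}\int_{|h|\le\lambda}\|g(\cdot-h)-g\|_1\,dh .
$$

Multiplying by $\lambda^{-\alpha}$ and summing gives the Slobodeckij seminorm. For $\alpha>1$, write $\eta-\eta_2=\operatorname{div}\Psi$ with $\Psi\in C_c^\infty$. Then $\int\Psi=0$, and the same argument applies to $D_\lambda g=\lambda\,\Psi_\lambda*\nabla g$.

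Now let

$$
f_\lambda=\lambda^{-s}|D_\lambda v_0|+\lambda^{1-s}|D_\lambda v_1| .
$$

By (3.7), $\sum_\lambda\|f_\lambda\|_1\le\varepsilon:=C\varepsilon_0$. With convolution in $x$, define

$$
W=\varepsilon K_1+\sum_\lambda K_\lambda*f_\lambda .
$$

There is a constant $A$, independent of the data and of $\varepsilon$, such that

$$
|S(v_0,v_1)|\le AW,\qquad E\big[t^{-\ell}W^p\big]\le A\varepsilon^{p-1}W. \tag{3.8}
$$

The first bound follows from (3.5) and (3.6). For the second, $W$ is a superposition of translates of the $K_\lambda$ with total mass at most $2\varepsilon$. So Jensen's inequality gives

$$
W^p\le(2\varepsilon)^{p-1}\Big(\varepsilon K_1^p+\sum_\lambda K_\lambda^p*f_\lambda\Big),
$$

and (3.3) applies to each translate.

Finally, the $f_\lambda$ are supported in $2B$, and $\sum_\lambda\lambda^{s-2}\|f_\lambda\|_1\le C_u\sum_\lambda\lambda<\infty$. Hence (3.4) gives

$$
W\le C_u\,t^{-1/2}(1+|t-r|)^{-\kappa}. \tag{3.9}
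$$

### Step 4. Iteration

Choose $\varepsilon_0$ so that $pA(2A\varepsilon)^{p-1}\le\frac12$. Let

$$
w_0=0,\qquad w_{n+1}=S(v_0,v_1)+E\big[t^{-\ell}|w_n|^p\big].
$$

These functions are continuous, are $C^1$ in $x$, and vanish for $r\ge t$.

The fields $Z$ commute with $S$ and $E$. By (3.5) with $\lambda=1$, and because $W\ge\varepsilon K_1$, we have $|ZS(v_0,v_1)|\le A'W$ for some $A'$ depending on the data. Induction using (3.8) now gives

$$
|w_n|\le2AW,\qquad |w_{n+1}-w_n|\le2^{-n}AW,\qquad |Zw_n|\le2A'W .
$$

By (3.9), the $w_n$ converge locally uniformly to a solution $v$ of (3.1). It is locally Lipschitz in $x$, and $|v|+|Zv|\le C_uW$.

### Step 5. Decay

Let $k$ be as in (1.3), and let $w$ be $v$ or $Zv$. Then $Pw=F$ with $|F|\le p\,t^{-\ell}|v|^{p-1}|w|$. Take $z\in C_c^\infty([1,2)\times B)$ with the same data as $w$, so that $w=z+E[F-Pz]$.

We have $\ell+\frac p2=a+\frac12\ge\frac32+k$. So (3.9) gives

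$$
|F-Pz|\le C_u\,t^{-3/2-k}(1+t-r)^{-p\kappa}\,\mathbf 1_{r<t}.
$$

Since $p\kappa>1$, Lemma 4, now applied to $P$ itself, yields $|w|\le C_u\,t^{-1/2}(t-r)^{-k}$. Using this for $t-r\ge1$, and (3.9) for $t-r\le1$, proves (1.3).

### The borderline case $s=\frac32-\frac1p$

Here $b>0$ means $\frac{p-3}2<\frac1p$. Choose $0<\kappa'<\frac1p<\kappa<\frac12$ with $\kappa,\kappa'\in[\frac{p-3}2,a-1]$. The bounds (3.2), (3.4) and (3.5) still hold, since they used only $\frac1p<\kappa<\frac12$.

Put $\tau=\lambda t'=t-1+2\lambda$ and $\beta=\tau-r$. Then $K_\lambda=\tau^{-1/2}\lambda^{\kappa-1/p}\beta^{-\kappa}\mathbf 1_{\beta\ge\lambda}$. Let

$$
J_\lambda=\tau^{-1/2}\min(\beta^{-\kappa},\beta^{-\kappa'})\,\mathbf 1_{\beta\ge\lambda}.
$$

Then $(K_\lambda+J_\lambda)^p=\tau^{-p/2}\varphi(\beta)$, where $\varphi$ is supported in $[\lambda,\infty)$ and $\int\varphi\lesssim1$. Since $\tau\le2t$ and $t\ge1$, we have $t^{-\ell}\tau^{-p/2}\lesssim\tau^{-3/2-k}$ for both $k=\kappa$ and $k=\kappa'$. Lemma 3, and Lemma 4 for $\Box$ with these two exponents, give

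$$
E\big[t^{-\ell}(K_\lambda+J_\lambda)^p\big]\lesssim J_\lambda .
$$

Also $J_\lambda\lesssim(\lambda t)^{-1/2}\lambda^{-1/p}(1+|\beta|)^{-\kappa}$. So $K_\lambda+J_\lambda$ satisfies (3.3)–(3.5), and Steps 3–5 apply with it in place of $K_\lambda$. ∎

## 4. The theorems of Li, Wang and Yin

### 4.1. Proof of Theorem 2(i)

Let $s=1+\omega+\delta<2$. The condition $\delta\ge\delta_*$ says that $s\ge\frac32-\frac1p$. Since $a<2$,

$$
2-\frac2{p-1}<2-\rho\le1+\omega<s .
$$

Also $s-1<1-\omega+\delta$. So Theorem 1 applies.

Take $k=\frac a{p+1}$. By (1.2), $k<a-1$. The inequality $k<1-\omega$ is automatic for $\mu<1$, where $1-\omega=\rho$. For $\mu>1$ it is equivalent to $(\mu-1)p<2$. Thus (1.3) gives

$$
t^\mu|u|^{p+1}\le C_u\,t^{-a-1}(1+t-r)^{-a}\,\mathbf 1_{r<t}.
$$

For $r<t$ we have $1+t^2-r^2\le2t(1+t-r)$ and $r\,dr\le t\,dr$. So the integral in (1.4) is at most

$$
C_u\Big(\int_1^\infty t^{\gamma(p+1)-a}\,dt\Big)^2,
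$$

which is finite because $\gamma(p+1)<a-1$. ∎

**The variables in [LWY].** The conclusion is printed there as $T^\theta(1+|\psi_\mu(T)^2-|X|^2|)^\gamma U\in L^{p+1}$, with the letters $t,x,u$ in place of $T,X,U$. As their proof shows, these are the variables of the Tricomi equation:

$$
T=t^{2\omega},\qquad X=2\omega x,\qquad U=cu\ \ (\mu<1),\qquad U=cTu\ \ (\mu>1),
$$

where $c$ is a constant. One has $\psi_\mu(T)=2\omega t$. With their value of $\theta$, the measure $T^{\theta(p+1)}|U|^{p+1}dT$ is a constant multiple of $t^\mu|u|^{p+1}dt$ in both cases. So their conclusion is (1.4).

This reading is forced. Take $u_0=0$ and $0\le u_1\not\equiv0$. Then (2.2) and (3.1) give

$$
u\ge c_u\,t^{-\rho}\qquad\text{for }3\le t-r\le4, \tag{4.1}
$$

with $c_u>0$. Since $\theta\to\infty$ as $\mu\to1$, the printed formula cannot hold in the original time variable. The bound (4.1) also shows that the factor $t^{-\rho}$ in (1.3) is optimal.

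### 4.2. Theorem 1.2 of [LWY]

This theorem concerns the remaining range, $1<\mu<2$ and $\frac2{\mu-1}\le p<p_{\rm conf}$. In this range $2<p<3$ and $\rho\ge1+\frac1p$. Hence $a-1\ge p-1-\frac1p>\frac1p$, so $p>p_S$. The hypothesis is that

$$
\sum_{|\alpha|\le1}\Big(\|Z^\alpha u_0\|_{\dot H^{s_0}}+\|Z^\alpha u_1\|_{\dot H^{s_0+1-\mu}}\Big),\qquad s_0=\mu-\frac2{p-1}, \tag{4.2}
$$

is small.

**Corollary 5.** *Under these assumptions (1.1) has a global solution. For $w\in\{u,Zu\}$ and every $\nu\ge p$,*

$$
\|w(t)\|_{L^\nu}\le C_u\,t^{1/\nu-\rho},\qquad \|w(t)\|_{H^1}\le C_u\,t^{-2/p}. \tag{4.3}
$$

*Proof.* From $\mu\ge1+\frac2p$ we get

$$
s_0-\Big(\frac12-\frac1p\Big)\ge\frac{(p+3)(p-2)}{2p(p-1)}>0 .
$$

Also $s_0<\mu-1<1$ and $1+s_0>2-\frac2{p-1}$. The data are supported in $B$. So (4.2) controls their norm in $H^{1+s_0}\times H^{s_0}$, and hence in $W^{s,1}\times W^{s-1,1}$ for $1<s<1+s_0$. Thus Theorem 1 applies with $s$ close to $1+s_0$.

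Use (1.3) with some $k\in(\frac1p,\frac12)$, $k\le a-1$. This gives the $L^\nu$ bound, and also

$$
\|w\|_{L^2}\le C_ut^{1-\rho-k}\le C_ut^{-2/p}.
$$

For $\tilde w=t^{\mu/2}w$, the equation gives $\|\Box\tilde w\|_{L^2}\le C_u(t^{-a}+t^{-2})\,t^{1/2-k}$. This is integrable in $t$, since $a+k>1+\frac2p>\frac32$. The energy inequality then gives $\|\nabla w\|_{L^2}\le C_ut^{-\mu/2}\le C_ut^{-2/p}$. ∎

The conclusion printed in [LWY] is $t^hw\in L^q_tL^\nu_rL^2_\theta\cap L^\infty_t\dot H^{s_0}$, where

$$
h=\frac{2}{(\mu-1)(p+1)}-1<0,\qquad h+\frac1q=\frac2{\mu-1}\Big(\frac1{p-1}-\frac1\nu\Big)-1,\qquad \nu\in\{p,\ p+\tfrac13\}.
$$

It follows from (4.3), because $L^\nu\subset L^\nu_rL^2_\theta$, $h+\frac1q<\frac13$ and $\frac1\nu-\rho<-\frac12$.

Read in the Tricomi variables, the conclusion is stronger: the weight becomes $t^{2/(p+1)}$ and the measure becomes $t^{\mu-2}dt$. The $\dot H^{s_0}$ bound still follows from (4.3). The $q$-th power of the mixed norm is at most

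$$
C_u\int_1^\infty t^{\,q\left(\frac2{p-1}-\rho-\frac1\nu\right)}\,\frac{dt}t .
$$

For $\nu=p$ this is finite, by (1.2). For $\nu=p+\frac13$ it is finite exactly when $p>p^*$, where $p^*$ is the positive root of $3(\mu+1)p^2-2(\mu+4)p-(\mu+11)$. This is the threshold at which [LWY] switch from $\nu=p$ to $\nu=p+\frac13$; their $\mu_1=1.977$ is the rounded value at which $p^*=\frac2{\mu-1}$. At $p=p^*$ itself the stronger reading requires the choice $\nu=p$, since (4.1) makes the other norm diverge logarithmically.

## 5. Proof of Theorem 2(ii)

We use the test function method [MP] and, as in [YZ], the Radon transform.

Let $s=1+\omega+\delta<\frac32-\frac1p$, and fix $s'\in(s,\frac32-\frac1p)$. Take a radial $\zeta\in C_c^\infty(B)$ with $\zeta\ge0$ and $\int\zeta=1$. Let

$$
u_0=\lambda^{s'}\zeta_\lambda,\qquad u_1=0 .
$$

Then $\|u_0\|_{W^{s,1}}\lesssim\lambda^{s'-s}\to0$ as $\lambda\to0$. Suppose that a global weak solution $u$ exists. We derive a contradiction for small $\lambda$.

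**Upper bound.** Let $0\le\chi\le1$ be a smooth compactly supported function equal to $1$ on $\Omega=[1,2]\times2B$. Test (1.1) with $\chi^n$, where $n\ge\frac{2p}{p-1}$ is an integer. The derivatives of $\chi^n$ up to order two are $O(\chi^{n/p})$. So Hölder's inequality gives

$$
\iint|u|^p\chi^n\lesssim1+\Big(\iint|u|^p\chi^n\Big)^{1/p}.
$$

Hence $\iint_\Omega|u|^p\lesssim1$, uniformly in $\lambda$. By (3.1) and Lemma 3, $t^{\mu/2}u\ge w:=S(u_0,\frac\mu2u_0)$. Therefore

$$
\iint_\Omega w_+^p\lesssim1. \tag{5.1}
$$

**Lower bound.** The function $R(t,x_1)=\int w\,dx_2$ solves

$$
R_{tt}-R_{x_1x_1}=-\big(\tfrac14-\omega^2\big)t^{-2}R .
$$

Its data are $(R_0,\frac\mu2R_0)$, where $R_0\ge0$ has mass $\lambda^{s'}$ and support in $[-\lambda,\lambda]$. D'Alembert's formula and Gronwall's inequality give $\|R(t)\|_{L^1}\lesssim\lambda^{s'}$ for $t\le2$. A second use of d'Alembert's formula gives the pointwise expansion

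$$
R=\tfrac12R_0(x_1-t+1)+\tfrac12R_0(x_1+t-1)+O(\lambda^{s'}).
$$

Let $\frac32\le t\le2$. The function $w(t)$ is supported in $r\le t-1+\lambda$. So its integral over the cap

$$
\{x_1\ge t-1-\lambda,\ \ r\le t-1+\lambda\}
$$

equals $\frac12\lambda^{s'}+O(\lambda^{s'+1})$.

The cap has area $O(\lambda^{3/2})$ and subtends an angle $O(\lambda^{1/2})$. It therefore has $\gtrsim\lambda^{-1/2}$ disjoint rotated copies. Since $w$ is radial, Hölder's inequality on each copy gives

$$
\iint_\Omega w_+^p\gtrsim\lambda^{-1/2}\,\lambda^{ps'-\frac32(p-1)}=\lambda^{p\left(s'-\frac32+\frac1p\right)}\longrightarrow\infty\qquad(\lambda\to0).
$$

This contradicts (5.1). ∎
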